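# A short proof of global convergence for the replicator dynamics of repeated snowdrift games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramazi and Cao proved that every trajectory of the replicator dynamics for the repeated snowdrift game with strategies ALLC, TFT, STFT and ALLD converges, and they listed the possible limits. We prove convergence by a three-step calculus argument that treats all payoffs and all initial states at once. It needs no knowledge of the equilibria and no theory of limit sets. We then recover their full list of limits and their description of the bistable case.

## 1. The problem, previous work, and what is new

Let $T>R>S>P$, let $m\ge2$ be the number of rounds, and put $k=\lfloor m/2\rfloor$ and $\ell=\lceil m/2\rceil$. Strategies $1,2,3,4$ are always-cooperate (ALLC), tit-for-tat (TFT), suspicious tit-for-tat (STFT) and always-defect (ALLD).

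Subtract $mR$ from the first two columns of the payoff matrix and $mP$ from the last two. This changes neither the dynamics nor the Nash equilibria, and gives

$$
A=(a_{ij})=\begin{pmatrix}
0&0&S+(m-1)R-mP&m(S-P)\\
0&0&\ell S+kT-mP&S-P\\
T-R&\ell T+kS-mR&0&0\\
m(T-R)&T+(m-1)P-mR&0&0
\end{pmatrix}. \tag{1}
$$

The replicator equation on the simplex $\Delta=\{x\in\mathbb R^4: x_i\ge0,\ \sum_i x_i=1\}$ is

$$
\dot x_i=x_i\varphi_i,\qquad \varphi_i=(Ax)_i-x^\top Ax. \tag{2}
$$

The simplex is invariant, and along a solution each $x_i$ is either always zero or always positive.

### The known result

Ramazi and Cao [1] proved that every solution of (2) with matrix (1) converges to an equilibrium (their Corollary 1). They also determined the possible limits of interior solutions (their Theorems 1–4). We use the numbering of the arXiv version. We know of no other proof.

Their proof has four parts.

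1. It lists seven sign patterns of $A$ and finds the equilibria.
2. It handles the boundary faces separately, by citing results on planar replicator systems such as [2, 3].
3. It cuts the interior into four regions using the ratios $x_1/x_2$ and $x_4/x_3$, and goes through the possible finite and infinite limits of these ratios in each region.
4. In each case it combines a theorem on trajectories that approach a curve [4] with the lists of equilibria and Nash equilibria.

Convergence is obtained last, as a consequence of this classification.

### What is new

We prove convergence first, and under weaker hypotheses.

**Theorem A.** *Let $A$ be a real $4\times4$ matrix whose two diagonal $2\times2$ blocks are zero. Suppose that*

$$
a_{13},a_{14},a_{23},a_{24}>0,\qquad a_{14}\ge a_{24},\qquad a_{41}\ge a_{31}.
$$

*Then every solution of (2) in $\Delta$ converges to an equilibrium.*

The matrix (1) satisfies these hypotheses, so Theorem A contains Corollary 1 of [1]. Its complete proof is Section 2. Two observations make it short.

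- Two payoff differences satisfy a linear system with nonnegative off-diagonal coefficients on the whole closed simplex. This replaces the division into regions and the separate treatment of the faces.
- The third ratio $(x_3+x_4)/(x_1+x_2)$ obeys a scalar equation that rules out oscillation. This replaces the theorem of [4] and the enumeration of equilibria.

Sections 3 and 4 then prove all assertions of Theorems 1–4 of [1]. No result of [1] is used. The only quoted theorems are the textbook ones on linearization at a hyperbolic equilibrium, and they appear only in Section 4.

**Credit.** The normal form (1), the use of the first two ratios, and the invariant regions of Section 4 come from [1]. Step 1 below is the two-dimensional case of the classical sign argument for cooperative systems, due to Schwarz [5] and Smillie [6]; see also [7]. Within-group and between-group coordinates are standard for replicator equations [8, 9]. So is the fact that limits of interior solutions are Nash equilibria [10, Proposition 3.5]. We prove what we need of each.

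## 2. Proof of Theorem A

Put

$$
\alpha=a_{14}-a_{24}\ge0,\quad \beta=a_{23}-a_{13},\quad
\gamma=a_{41}-a_{31}\ge0,\quad \delta=a_{32}-a_{42},
$$

and consider the payoff differences

$$
f=\varphi_1-\varphi_2=\alpha x_4-\beta x_3,\qquad
g=\varphi_4-\varphi_3=\gamma x_1-\delta x_2 .
$$

**Step 1: each of $f$ and $g$ is eventually nonnegative or eventually nonpositive.**
By (2),

$$
\begin{aligned}
\dot f&=\alpha x_4\varphi_4-\beta x_3\varphi_3=\varphi_3f+\alpha x_4\,g,\\
\dot g&=\gamma x_1\varphi_1-\delta x_2\varphi_2=\varphi_2g+\gamma x_1\,f.
\end{aligned}
$$

Hence

$$
(fg)'=(\varphi_2+\varphi_3)fg+\alpha x_4g^2+\gamma x_1f^2\ \ge\ (\varphi_2+\varphi_3)fg .
$$

If $fg>0$ at some time, an integrating factor shows that $fg>0$ at all later times. Then neither function vanishes again.

Otherwise $fg\le0$ at all times, so $(f^2)'\le2\varphi_3f^2$ and $(g^2)'\le2\varphi_2g^2$. Then each of $f$ and $g$, once zero, stays zero. The claim follows in both cases.

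**Step 2: the proportions within each pair converge.**
Let $u=x_1+x_2$ and $v=x_3+x_4$. A state with $u=0$ or $v=0$ is an equilibrium, so we may assume $u,v>0$ at all times. Put

$$
p=x_1/u,\qquad q=x_4/v,\qquad z=v/u .
$$

By (2),

$$
\dot p=p(1-p)f,\qquad \dot q=q(1-q)g. \tag{3}
$$

By Step 1, the functions $p,q\in[0,1]$ are eventually monotone, so they converge.

**Step 3: the sizes of the pairs converge.**
Summing (2) over each pair gives $\dot u=u(vB-x^\top Ax)$ and $\dot v=v(uC-x^\top Ax)$, where

$$
\begin{aligned}
B&=p\,[(1-q)a_{13}+qa_{14}]+(1-p)\,[(1-q)a_{23}+qa_{24}],\\
C&=(1-q)\,[pa_{31}+(1-p)a_{32}]+q\,[pa_{41}+(1-p)a_{42}].
\end{aligned}
$$

Therefore

$$
\dot z=v\,(C-Bz). \tag{4}
$$

By Step 2, $B$ and $C$ have limits $B_*$ and $C_*$. We have $B_*>0$, since it is a weighted average of four positive entries.

Suppose that $\liminf z<\limsup z$, and choose a level $c\ne C_*/B_*$ strictly between them. Then $z$ crosses $c$ in both directions at arbitrarily late times. But by (4), at every sufficiently late time with $z=c$, the derivative $\dot z$ has the sign of the nonzero number $C_*-B_*c$. This is a contradiction.

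So $z$ has a limit in $[0,\infty]$. Hence $u=1/(1+z)$ and $v=1-u$ converge, and so does

$$
x=\bigl(up,\ u(1-p),\ v(1-q),\ vq\bigr).
$$

The limit is an equilibrium, because $\dot x$ converges too and $x$ is bounded. ∎

**Remark.** The hypotheses of Theorem A also hold for (1) with $m=1$, and they are preserved under averaging. So convergence persists when the number of rounds is random, independent of play, and of finite mean. In particular, it holds for the discounted infinitely repeated snowdrift game.

## 3. The possible limits

From now on $A$ is the matrix (1). Then

$$
\alpha=(m-1)(S-P),\qquad \gamma=(m-1)(T-R),\qquad \delta=(\ell-1)(T-P)+k(S-P)
$$

are positive, as is $a_{31}$. Only two variable signs matter, those of

$$
\beta=(m-1)(R_1-R)\quad\text{and}\quad a_{32}=m(R_2-R),
$$

where

$$
R_1=\frac{kT+(\ell-1)S}{m-1},\qquad R_2=\frac{\ell T+kS}{m}.
$$

For even $m$ we have $R_2=\frac{T+S}2<R_1$. For odd $m$ we have $R_1=\frac{T+S}2<R_2$.

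Let $e_2=(0,1,0,0)$, and define

$$
x^{14}=\frac{(a_{14},0,0,a_{41})}{a_{14}+a_{41}},\qquad
x^{23}=\frac{(0,a_{23},a_{32},0)}{a_{23}+a_{32}}\quad(\text{when }a_{32}>0),
$$

$$
\begin{aligned}
N&=\{x\in\Delta:\ x_3=x_4=0,\ (Ax)_3\le0,\ (Ax)_4\le0\},\\
X^{123}&=\{x\in\Delta:\ x_1,x_2,x_3>0,\ x_4=0,\ a_{31}x_1+a_{32}x_2=a_{13}x_3\}.
\end{aligned}
$$

The set $N$ consists of the Nash equilibria on the ALLC–TFT edge. It is written $\mathcal X^{12}\cap\Delta^{NE}$ in [1].

By (3) and (4), an interior state is an equilibrium exactly when $f=g=0$ and $z=C/B$. The equations $f=g=0$ require $\beta>0$ and give

$$
p=\bar p:=\frac{\delta}{\gamma+\delta},\qquad
q=\bar q:=\frac{\beta}{\alpha+\beta},\qquad
C=\frac{a_{31}\delta+a_{32}\gamma}{\gamma+\delta}.
$$

So there is at most one interior equilibrium $x^{\rm int}$, and it exists exactly when

$$
\beta>0\quad\text{and}\quad a_{31}\delta+a_{32}\gamma>0. \tag{5}
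$$

**Theorem B.** *The limit of a solution starting in the interior of $\Delta$ belongs to the set in the following table. The point $x^{\rm int}$ is omitted when it does not exist.*

| Parameters | Signs of $\beta,\ a_{32}$ | The limit lies in | Result in [1] |
|---|---|---|---|
| $R<\frac{T+S}2$ | $+,\ +$ | $\{x^{14},x^{23},x^{\rm int}\}$ | Theorem 1 |
| $m$ even, $R=R_2$ | $+,\ 0$ | $\{x^{14},x^{\rm int},e_2\}$ | Theorem 2(1) |
| $m$ even, $R_2<R<R_1$ | $+,\ -$ | $\{x^{14},x^{\rm int}\}\cup N$ | Theorem 2(2) |
| $m$ even, $R=R_1$ | $0,\ -$ | $\{x^{14}\}\cup X^{123}\cup N$ | Theorem 2(3) |
| $m$ odd, $R=R_1$ | $0,\ +$ | $\{x^{14}\}\cup X^{123}$ | Theorem 3(1) |
| $m$ odd, $R_1<R\le R_2$ | $-,\ \ge0$ | $\{x^{14}\}$ | Theorem 3(2) |
| $R>\max(R_1,R_2)$ | $-,\ -$ | $\{x^{14}\}\cup N$ | Theorem 4 |

*Proof.* Let $y$ be the limit. We have $\varphi_i(y)\le0$ for every $i$, since otherwise $x_i$ would grow without bound. Equality holds when $y_i>0$, since $y$ is an equilibrium. Thus, at $y$,

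$$
f>0\Rightarrow y_2=0,\quad f<0\Rightarrow y_1=0,\quad
g>0\Rightarrow y_3=0,\quad g<0\Rightarrow y_4=0. \tag{6}
$$

Also $y_1+y_2>0$, since otherwise $\varphi_1(y)=a_{13}y_3+a_{14}y_4>0$.

If $\beta\le0$, then $f>0$ along the solution, so $p$ increases. Hence

$$
\beta\le0\ \Rightarrow\ y_1>0. \tag{7}
$$

Suppose first that $y_3=y_4=0$. Then $y\in N$, and in particular $a_{31}y_1+a_{32}y_2\le0$. This is impossible if $a_{32}>0$. If $a_{32}=0$, it forces $y=e_2$, and then $\beta>0$ by (7).

Suppose now that $y_3+y_4>0$. We apply (6) according to the sign of $f(y)$.

- **$f(y)>0$.** Then $y_2=0$, so $g(y)>0$, so $y_3=0$. The equation $(Ay)_1=(Ay)_4$ gives $y=x^{14}$.
- **$f(y)<0$.** Then $\beta>0$ and $y_1=0$, so $g(y)<0$, so $y_4=0$. The equation $(Ay)_2=(Ay)_3$ gives $a_{32}>0$ and $y=x^{23}$.
- **$f(y)=0$.** Then $\alpha y_4=\beta y_3$, which forces $y_3>0$ and $\beta\ge0$. Hence $g(y)\le0$, and so $y_2>0$.
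  - If $\beta>0$, then $y_4>0$, so $g(y)=0$ and $y_1>0$. Thus $y=x^{\rm int}$.
  - If $\beta=0$, then $y_4=0$, and $y_1>0$ by (7). The equation $(Ay)_1=(Ay)_3$ gives $y\in X^{123}$.

Sorting these outcomes by the signs of $\beta$ and $a_{32}$ gives the table. ∎

The table differs from [1] in two small ways. First, Theorem 3(1) of [1] also allows the limit $x^{23}$, which we have excluded. Second, the proviso on $x^{\rm int}$ is needed in the third row, although Proposition 4 of [1] asserts existence there. For $m=2$ and $(T,R,S,P)=(5,4,1,0)$ we get $a_{31}\delta+a_{32}\gamma=-1$, so (5) fails. The convergence statements of [1] are unaffected.

## 4. The bistable case

The remaining assertions of Theorem 1 of [1] concern stability and basins of attraction. They involve the regions

$$
D^{14}=\{x\in\operatorname{int}\Delta: f>0,\ g>0\},\qquad
D^{23}=\{x\in\operatorname{int}\Delta: f<0,\ g<0\}.
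$$

We use two standard theorems [11, §§2.7–2.8]. Consider an equilibrium of a smooth vector field whose Jacobian $J$ has no eigenvalue on the imaginary axis.

- *Stable manifold theorem.* The stable and unstable sets of the equilibrium are immersed manifolds. They are tangent to the stable and unstable subspaces of $J$ and have the same dimensions as these subspaces.
- *Hartman–Grobman theorem.* Near the equilibrium, a homeomorphism conjugates the flow to $e^{tJ}$. In particular, the equilibrium is asymptotically stable if all eigenvalues are negative.

**Theorem C.** *Let $R<\frac{T+S}2$.*

1. *The equilibria $x^{14}$ and $x^{23}$ are asymptotically stable. The equilibrium $x^{\rm int}$ exists and is a hyperbolic saddle with a two-dimensional stable manifold $W$.*
2. *Solutions starting in $D^{14}$ converge to $x^{14}$, and solutions starting in $D^{23}$ converge to $x^{23}$.*
3. *The interior of $\Delta$ is the disjoint union of $W$ and the basins of $x^{14}$ and $x^{23}$, and $W$ is the boundary of each basin. Here basins and boundaries are taken in $\operatorname{int}\Delta$.*

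*Proof.* **1.** Here $\beta>0$ and $a_{32}>0$, so (5) holds. The functions $(p,q,z)$ are smooth coordinates wherever $u,v>0$, and in particular near all three equilibria. In these coordinates, (3) and (4) read

$$
\dot p=v(\alpha+\beta)\,p(1-p)(q-\bar q),\qquad
\dot q=u(\gamma+\delta)\,q(1-q)(p-\bar p),\qquad
\dot z=v(C-Bz).
$$

The variable $z$ enters the first two equations only through the positive factors $v$ and $u$. So at each of the three equilibria, the last column of the Jacobian is $(0,0,-vB)^\top$, and one eigenvalue is $-vB<0$.

The other two eigenvalues are those of the $(p,q)$ block. At $x^{14}$, where $p=q=1$, at $x^{23}$, where $p=q=0$, and at $x^{\rm int}$, this block is respectively

$$
\begin{pmatrix}-v\alpha&0\\0&-u\gamma\end{pmatrix},\qquad
\begin{pmatrix}-v\beta&0\\0&-u\delta\end{pmatrix},\qquad
\begin{pmatrix}0&b\\d&0\end{pmatrix}\quad\text{with }b,d>0.
$$

The last matrix has eigenvalues $\pm\lambda$, where $\lambda=\sqrt{bd}$. This proves part 1.

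**2.** In these coordinates, $D^{14}=\{p>\bar p,\ q>\bar q\}$ and $D^{23}=\{p<\bar p,\ q<\bar q\}$. Both regions are forward invariant by Step 1. In $D^{14}$, the coordinate $p$ increases from a value above $\bar p$. The three limits allowed by Theorem B have $p=1$, $0$ and $\bar p$, so the limit is $x^{14}$. In $D^{23}$, the coordinate $p$ decreases from a value below $\bar p$, so the limit is $x^{23}$.

**3.** The partition is the first row of Theorem B. The two basins are disjoint, and they are open by part 1. So their boundaries lie in $W$.

Conversely, the unstable eigenvector at $x^{\rm int}$ has $(p,q)$ components proportional to $(\sqrt b,\sqrt d)$. So near $x^{\rm int}$, one branch of the unstable curve lies in $D^{14}$ and the other lies in $D^{23}$. By part 2, each basin contains a branch.

Let $w\in W$, and fix either basin. Since the basins are invariant, we may move $w$ along its orbit and assume that it is close to $x^{\rm int}$. Work in Hartman–Grobman coordinates, and take a small vector $\xi$ on the unstable axis that lies in the chosen basin. The solution starting at $w+e^{-\lambda\tau}\xi$ is at $e^{\tau J}w+\xi$ at time $\tau$. As $\tau\to\infty$, this point tends to $\xi$, so it eventually lies in the open basin. The starting points tend to $w$. Thus $w$ is in the boundary of that basin. ∎

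Together, Theorems A, B and C contain Theorems 1–4 and Corollary 1 of [1].

## References

1. P. Ramazi and M. Cao, Global convergence for replicator dynamics of repeated snowdrift games, *IEEE Trans. Automat. Control* 66 (2021), 291–298; arXiv:1910.03786.
2. I. M. Bomze, Lotka–Volterra equation and replicator dynamics: a two-dimensional classification, *Biol. Cybernet.* 48 (1983), 201–211.
3. P. Ramazi and M. Cao, Stability analysis for replicator dynamics of evolutionary snowdrift games, *Proc. 53rd IEEE Conference on Decision and Control*, 2014.
4. P. Ramazi, H. Jardón-Kojakhmetov and M. Cao, Limit sets within curves where trajectories converge to, *Appl. Math. Lett.* 68 (2017), 94–100.
5. B. Schwarz, Totally positive differential systems, *Pacific J. Math.* 32 (1970), 203–229.
6. J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, *SIAM J. Math. Anal.* 15 (1984), 530–534.
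7. M. Margaliot and E. D. Sontag, Revisiting totally positive differential systems: a tutorial and new results, *Automatica* 101 (2019), 1–14; arXiv:1802.09590.
8. K. Argasinski, Dynamic multipopulation and density dependent evolutionary games related to replicator dynamics. A metasimplex concept, *Math. Biosci.* 202 (2006), 88–114.
9. Y. Viossat, Game dynamics and Nash equilibria, arXiv:1211.5329.
10. J. W. Weibull, *Evolutionary Game Theory*, MIT Press, 1995.
11. L. Perko, *Differential Equations and Dynamical Systems*, 3rd ed., Springer, 2001.
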